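\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\fie}{\Bbbk}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\TAD}{\mathcal{TAD}}
\newcommand{\TAQ}{\mathcal{TAQ}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Marked trees and ternary quadri-algebras]{Marked trees, split $n$-ary
products and the operad of ternary quadri-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of commuting Rota--Baxter operators splits a totally associative
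$n$-ary product into several operations. For every arity, every number of
operators and every field we show that the operad of these operations has a
quadratic Gr\"obner basis. Hence it is Koszul, and we obtain a monomial basis
and the Hilbert series. In particular we determine all dimensions of the
operad of ternary quadri-algebras, which solves a problem of Au and Bremner.
The proof rests on a lower bound for the dimension of one kernel in degree
three.
\end{abstract}

\maketitle

\section*{Introduction}

Many associative products in algebraic combinatorics are sums of simpler
operations. The basic axiomatization is Loday's notion of a dendriform algebra
\cite{Loday}, where the product has two summands. Tridendriform algebras
\cite{LR} have three summands and quadri-algebras \cite{AL} have four. These
structures are closely related to Rota--Baxter operators. One operator of
weight zero on an associative algebra yields a dendriform algebra
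\cite{Aguiar}, and two commuting ones yield a quadri-algebra \cite{AL}. The
splitting procedure was extended to binary operads in \cite{BBGN} and to
arbitrary operads in \cite{PBG}.

The relations of a split operad are easy to write down, but they do not reveal
the size of its free algebras. Aguiar and Loday conjectured a formula for the
dimensions of the operad of quadri-algebras, and also that this operad is
Koszul. Both statements were proved by Vatne \cite{Vatne} and Vallette
\cite{Vallette}, who also treated the further splittings of a binary
associative product. Madariaga \cite{Madariaga} computed Gr\"obner bases for
the dendriform and quadri-algebra operads, and Foissy \cite{Foissy} gave a
proof of Koszulness for quadri-algebras by rewriting. Such results are not
formal. Binary splittings are Manin products, and Manin products of operads do
not preserve Koszulness in general \cite{Vallette}.

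Recently Au and Bremner \cite{AB} studied the splittings of a totally
associative ternary product. With the help of a computer they determined the
quadratic identities of the operations obtained from one and from two
commuting ternary Rota--Baxter operators. The first case gives the operad
$\TAD$ of ternary dendriform algebras, with $3$ generators and $10$ relations.
The second gives the operad $\TAQ$ of ternary quadri-algebras, with $9$
generators and $50$ relations. For $\TAQ$ their calculations lead to the
numbers
\[
 1,\quad 9,\quad 193,\quad 5393
\]
in arities $1$, $3$, $5$ and $7$. They ask for the dimensions in all odd
arities \cite[Open problem\,6.15]{AB}.

We solve this problem. Over any field and for all $w\ge0$,
\begin{equation}\label{eq:TAQ}
 \dim\TAQ(2w+1)=\frac1{2w+1}\,[z^w]\,
 \frac{(1+z)^{6w+4}}{(1-z)^{2w+3}\,(1-4z-z^2)^{2w+1}},
\end{equation}
where $[z^w]$ denotes the coefficient of $z^w$. The sequence continues with
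$171521$ and $5891097$. Formula \eqref{eq:TAQ} is a special case of a theorem
on products of any arity, split by any number of commuting Rota--Baxter
operators of arbitrary weights. We show that all identities of the split
operations follow from the quadratic ones, and that the quadratic ones form a
Gr\"obner basis. For a binary product the Koszulness and the dimensions in the
dendriform and tridendriform families are those of \cite{Vatne,Vallette}.

We do not resolve the critical pairs one by one. We count them, and then we
produce equally many independent syzygies by lifting those of the unsplit
product. This works uniformly in all cases and needs no computer calculations.

The paper is organized as follows. In Section~\ref{sec:trees} we define the
operads in terms of marked trees and compare them with those of \cite{AB}. In
Section~\ref{sec:main} we state the main theorem and derive the Hilbert series
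from the monomial basis. Section~\ref{sec:kernel} contains the estimate in
degree three, and Section~\ref{sec:proof} completes the proof of the main
theorem. Closed formulas, including \eqref{eq:TAQ}, are obtained in
Section~\ref{sec:formulas}. Some values are listed in an appendix.

\section{Marked trees, operads and Rota--Baxter operators}
\label{sec:trees}

We fix a field $\fie$, integers $n\ge2$ and $d\ge0$, and numbers
$\epsilon_1,\dots,\epsilon_d\in\{0,1\}$. We write $[N]=\{1,\dots,N\}$. All
operads are nonsymmetric. We refer to \cite{BD,LV} for the general theory.

\subsection{Marked trees}

Let $N\ge1$ and $j\in[d]$. If $\epsilon_j=0$, let $M_j(N)$ be the set of
one-element subsets of $[N]$. If $\epsilon_j=1$, let $M_j(N)$ be the set of
all non-empty subsets of $[N]$. Put
\[
 M(N)=M_1(N)\times\dots\times M_d(N),\qquad
 \mu(N)=\#M(N)=N^{d_0}(2^N-1)^{d_1},
\]
where $d_e$ is the number of indices $j$ with $\epsilon_j=e$.

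A \emph{tree} is a finite planar rooted tree. The inputs of each vertex are
numbered from left to right. Each input is either a leaf or an \emph{edge}
leading to another vertex, called a child. The \emph{position} of an edge is
its number as an input of the parent. Leaves are not counted as vertices or
edges, and they are also numbered from left to right. The \emph{degree} of a
tree is its number of vertices. The trivial tree has degree $0$ and one leaf.

\begin{definition}
A \emph{marking} $a$ of a tree assigns to each vertex $v$ an element
$a(v)=(a_1(v),\dots,a_d(v))$ of $M(k)$, where $k$ is the number of inputs of
$v$. A vertex or leaf is \emph{$j$-reachable} if the path from the root to it
leaves each earlier vertex $u$ through an input in $a_j(u)$. The \emph{target}
of the marking is $(L_1,\dots,L_d)$, where $L_j$ is the set of $j$-reachable
leaves.
\end{definition}

If the tree has $N$ leaves, then the target belongs to $M(N)$. For a set $I$
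of leaves and a vertex $v$, let $I(v)$ be the set of inputs of $v$ which are
used by the paths from the root to the leaves in $I$.

\begin{lemma}\label{lem:target}
Let $T$ be a tree with $N$ leaves.
\begin{enumerate}
\item Let $L\in M(N)$. A marking $a$ of $T$ has target $L$ if and only if
$a_j(v)=L_j(v)$ for all $j$ and $v$ with $L_j(v)\ne\emptyset$. In particular,
there is a marking with target $L$.
\item Contract an edge of a marked tree, and mark the new vertex with the
target of the marked tree of degree two which it replaces. This does not
change the target of the whole tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $a$ has target $L$ and that $L_j(v)\neq\emptyset$. Then $v$ is
$j$-reachable. Since all marks are non-empty, an input of $v$ leads to a
$j$-reachable leaf if and only if it lies in $a_j(v)$. Hence $a_j(v)=L_j(v)$.
Conversely, assume that the condition holds. By induction on the distance from
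the root, the $j$-reachable vertices and leaves are those on the paths from
the root to $L_j$. Thus the target is $L$. The last claim holds because
$L_j(v)$ has at most one element if $\epsilon_j=0$.

(2) An input of the new vertex lies in its $j$-th mark if and only if it is
$j$-reachable in the contracted subtree. This gives the claim.
\end{proof}

\subsection{The split operads}

Let $\cF$ be the free operad on $n$-ary generators $\omega_a$, where
$a\in M(n)$. A tree is \emph{$n$-ary} if each of its vertices has $n$ inputs.
The marked $n$-ary trees, called \emph{monomials}, form a basis of $\cF$. A
monomial of degree $w$ has arity
\[
 N_w=(n-1)w+1.
\]
For an $n$-ary tree $T$ with $N$ leaves and $L\in M(N)$, let
$s(T,L)\in\cF(N)$ be the sum of all markings of $T$ with target $L$. For
$i\in[n]$ let $T_i$ be the $n$-ary tree of degree two whose edge has position
$i$.

\begin{definition}
Let $\cI$ be the ideal of $\cF$ generated by the elements
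\begin{equation}\label{eq:rel}
 \rho_{i,L}=s(T_i,L)-s(T_1,L),\qquad 2\le i\le n,\quad L\in M(2n-1).
\end{equation}
We put $\cD=\cF/\cI$. If $\epsilon_j=0$ for all $j$, we also write
$\cD_{n,d}$ for $\cD$.
\end{definition}

For $d=0$ this is the operad of totally associative $n$-ary algebras
\cite{Gnedbaye,MR}. For $d=1$ it is its arity splitting or its power splitting
in the sense of \cite{PBG}.

\begin{example}
The operads $\cD_{2,1}$ and $\cD_{2,2}$ are those of dendriform algebras and
of quadri-algebras. For $n=2$, $d=1$ and $\epsilon_1=1$ one obtains
tridendriform algebras.
\end{example}

\begin{example}
The operad $\cD_{3,1}$ has generators $\omega_1,\omega_2,\omega_3$. With
$\omega=\omega_1+\omega_2+\omega_3$ its ten relations are
\begin{align*}
 \omega_1\circ_1\omega_1&=\omega_1\circ_2\omega=\omega_1\circ_3\omega,&
 \omega_2\circ_1\omega&=\omega_2\circ_2\omega_3=\omega_3\circ_3\omega_2,\\
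 \omega_1\circ_1\omega_2&=\omega_2\circ_2\omega_1=\omega_2\circ_3\omega,&
 \omega_3\circ_1\omega&=\omega_3\circ_2\omega=\omega_3\circ_3\omega_3,\\
 \omega_1\circ_1\omega_3&=\omega_2\circ_2\omega_2=\omega_3\circ_3\omega_1.
\end{align*}
\end{example}

\subsection{Rota--Baxter operators}

Let $\RB$ be the operad generated by a totally associative $n$-ary product
$m=\langle\,\cdot\,,\dots,\cdot\,\rangle$ and commuting unary operations
$P_1,\dots,P_d$, subject to the identities
\begin{equation}\label{eq:RB}
 \langle P_jx_1,\dots,P_jx_n\rangle
 =\sum_{I\in M_j(n)}P_j\langle x_1^I,\dots,x_n^I\rangle,\qquad
 x_k^I=\begin{cases}x_k&\text{if }k\in I,\\ P_jx_k&\text{if }k\notin I.\end{cases}
\end{equation}
Thus $P_j$ is an $n$-ary Rota--Baxter operator of weight $\epsilon_j$ in the
sense of \cite{BGLW}. Any non-zero weight can be made $1$ by rescaling the
operator. For $L\in M(N)$ and $k\in[N]$ let $P_{L,k}$ be the product of the
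$P_j$ with $k\notin L_j$. Define a morphism $f:\cF\to\RB$ by
\[
 f(\omega_a)(x_1,\dots,x_n)=\langle P_{a,1}x_1,\dots,P_{a,n}x_n\rangle .
\]
The second half of the next proof adapts the doubling construction which
Gubarev and Kolesnikov \cite{GK} used for binary operations. See also
\cite{PBG}.

\begin{prop}\label{pro:RB}
The kernel of $f$ is $\cI$.
\end{prop}

\begin{proof}
Let $i\in[n]$ and $L\in M(2n-1)$. Let $v$ be the non-root vertex of $T_i$, and
let $J$ be the set of all $j$ with $L_j(v)=\emptyset$. By
Lemma~\ref{lem:target}(1), in the sum $s(T_i,L)$ the marks $a_j(v)$ with
$j\in J$ are arbitrary and all other marks are determined by $L$. The root
applies $\prod_{j\in J}P_j$ to the output of $v$. Using \eqref{eq:RB} once for
each $j\in J$ we obtain
\[
 f(s(T_i,L))(x_1,\dots,x_{2n-1})
 =(m\circ_im)(P_{L,1}x_1,\dots,P_{L,2n-1}x_{2n-1}).
\]
This does not depend on $i$. Hence $\cI\subseteq\ker f$.

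For the converse it suffices to embed an arbitrary $\cD$-algebra $A$ into an
$\RB$-algebra $\widehat A$. Indeed, every element of $\ker f$ then vanishes on
the free $\cD$-algebras, and so it lies in $\cI$.

Let $\widehat A$ be the direct sum of copies of $A$ indexed by the subsets
$S\subseteq[d]$. We write $(x,S)$ for the element $x$ in the copy $S$. Given
arguments $(x_k,S_k)$, put $I_j=\{k\mid j\in S_k\}$ and $S=\bigcup_kS_k$. Call
a tuple $L=(L_1,\dots,L_d)$ of sets \emph{admissible} if $L_j=I_j$ for all
$j\in S$. Define
\[
 \langle(x_1,S_1),\dots,(x_n,S_n)\rangle
 =\sum_{a\in M(n)\text{ admissible}}\big(\omega_a(x_1,\dots,x_n),S\big).
\]
By Lemma~\ref{lem:target}(1), the value of $m\circ_im$ on $2n-1$ such
arguments is
\[
 \sum_{L\in M(2n-1)\text{ admissible}}\big(s(T_i,L)(x_1,\dots,x_{2n-1}),S\big).
\]
(If $\epsilon_j=0$ and $\#I_j\ge2$ for some $j$, then $I_j(u)$ has at least
two elements for one of the vertices $u$, and both expressions are zero.)
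Since $A$ is a $\cD$-algebra, the product is totally associative. Next define
\[
 P_j(x,S)=\begin{cases}(x,S\setminus\{j\})&\text{if }j\in S,\\
 -\epsilon_j\,(x,S)&\text{if }j\notin S.\end{cases}
\]
These operators act on different tensor factors of
$\widehat A=A\otimes(\fie^2)^{\otimes d}$, so they commute.

To check \eqref{eq:RB}, fix $j$. Write $\widehat A=B\oplus B'$, where $B$ is
the sum of the copies with $j\notin S$ and $B'$ is the sum of the others. Let
$b\mapsto b'$ be the isomorphism $B\to B'$ which adds $j$ to $S$. For
$b_1,\dots,b_n\in B$ and $I\subseteq[n]$ let $p_I$ be the product whose $k$-th
factor is $b_k'$ if $k\in I$ and $b_k$ otherwise. By definition,
$p_\emptyset\in B$, and $p_I=0$ for all non-empty $I\notin M_j(n)$. Moreover,
\begin{equation}\label{eq:pI}
 \sum_{I\in M_j(n)}p_I=p_\emptyset'.
\end{equation}

Assume first that $\epsilon_j=0$. Then $P_jb'=b$ and $P_jb=0$ for all
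$b\in B$. If all arguments lie in $B'$, then \eqref{eq:RB} follows by applying
$P_j$ to \eqref{eq:pI}. If some argument lies in $B$, then both sides of
\eqref{eq:RB} vanish, since $B$ is a subalgebra.

Assume now that $\epsilon_j=1$. By \eqref{eq:pI}, the space
$C=\{b+b'\mid b\in B\}$ is a subalgebra. We have $\widehat A=B\oplus C$, and
$P_j$ is $-1$ on $B$ and $0$ on $C$. The right side of \eqref{eq:RB} equals
\[
 P_j\langle x_1+P_jx_1,\dots,x_n+P_jx_n\rangle
 -P_j\langle P_jx_1,\dots,P_jx_n\rangle .
\]
The first product lies in $C$ and the second lies in $B$. This proves
\eqref{eq:RB}.

Finally, $P_{a,k}(x,[d])=(x,\{j\mid k\in a_j\})$. Hence the map
$x\mapsto(x,[d])$ carries each operation $\omega_a$ to $f(\omega_a)$, and it
is the required embedding.
\end{proof}

\begin{remark}\label{rem:AB}
Let $n=3$ and let all $\epsilon_j$ be zero. Au and Bremner define $\TAD$ and
$\TAQ$ by the quadratic part of $\ker f$ for $d=1$ and $d=2$, respectively.
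Hence $\TAD=\cD_{3,1}$ and $\TAQ=\cD_{3,2}$ by Proposition~\ref{pro:RB}. The
numbers $2\cdot5$ and $2\cdot5^2$ of relations \eqref{eq:rel} agree with those
found in \cite{AB}. The proposition also shows that there are no further
identities of higher degree.
\end{remark}

\section{Reduced monomials and the Hilbert series}
\label{sec:main}

\begin{definition}\label{def:reduced}
Consider an edge of a monomial, with parent $u$, child $v$ and position $i$.
The edge is \emph{reducible} if $i\ge2$ and
\[
 i\in a_j(u)\quad\text{or}\quad a_j(v)=\{1\}\qquad\text{for each }j\in[d].
\]
A monomial is \emph{reduced} if none of its edges is reducible. It is
\emph{fully reducible} if all of its edges are reducible.
\end{definition}

Let $F_w$ be the number of $n$-ary trees of degree $w$ without edges of
position $1$. Deleting the first input of every vertex identifies these trees
with the $(n-1)$-ary trees. Thus $F_w$ is the Fuss--Catalan number
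\[
 F_w=\frac1{(n-2)w+1}\binom{(n-1)w}{w}.
\]
The \emph{Hilbert series} of $\cD$ is $H(x)=\sum_{N\ge1}\dim\cD(N)\,x^N$. Our
main result is the following.

\begin{theorem}\label{thm:main}
For all $\fie$, $n$, $d$ and $\epsilon_1,\dots,\epsilon_d$ the following hold.
\begin{enumerate}
\item The reduced monomials form a basis of $\cD$.
\item The elements \eqref{eq:rel} form a Gr\"obner basis of $\cI$ for a
suitable monomial order, and $\cD$ is Koszul.
\item The series $H$ is the compositional inverse of
\[
 G(y)=\sum_{w\ge0}(-1)^wF_w\,\mu(N_w)\,y^{N_w}.
\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Section~\ref{sec:proof}. Here we deduce (3)
from (1). Both steps use the next lemma. For $n=2$ it corresponds to the
description of the Koszul dual operads by marked inputs, see
\cite{Loday,Vallette,Foissy}.

\begin{lemma}\label{lem:full}
Let $T$ be an $n$-ary tree with $N$ leaves and without edges of position $1$.
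For each $L\in M(N)$ there is exactly one fully reducible marking of $T$ with
target $L$. It is given by
\[
 a_j(v)=\begin{cases}L_j(v)&\text{if }L_j(v)\neq\emptyset,\\
 \{1\}&\text{otherwise.}\end{cases}
\]
Hence there are $F_w\,\mu(N_w)$ fully reducible monomials of degree $w$.
\end{lemma}

\begin{proof}
The displayed marking has target $L$ by Lemma~\ref{lem:target}(1). Consider an
edge of position $i$ with parent $u$ and child $v$. If $L_j(v)\ne\emptyset$,
then $i\in L_j(u)=a_j(u)$. Otherwise $a_j(v)=\{1\}$. Thus the edge is
reducible.

Conversely, let $a$ be a fully reducible marking with target $L$. Let $v$ be a
vertex with $L_j(v)=\emptyset$. We show that $a_j(v)=\{1\}$ by induction on
the distance of $v$ from the root. Since $L_j\neq\emptyset$, the vertex $v$
has a parent $u$. Let $i\ge2$ be the position of the edge between them. Then
$i\notin L_j(u)$. If $L_j(u)\ne\emptyset$, then $a_j(u)=L_j(u)$. Otherwise
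$a_j(u)=\{1\}$ by induction. In both cases $i\notin a_j(u)$. Since the edge is
reducible, it follows that $a_j(v)=\{1\}$.
\end{proof}

The following argument is the known inversion formula for trees with
complementary sets of allowed edges \cite{Parker,LodayInv}. We include it for
completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (1)$\Rightarrow$(3)]
A \emph{base} of a monomial is a possibly empty set $C$ of vertices with three
properties: it contains the parent of each of its non-root elements, all edges
with both ends in $C$ are reducible, and no edge with both ends outside $C$ is
reducible. A monomial with a base is the same as a fully reducible monomial
with a reduced monomial grafted on each leaf. By (1) and Lemma~\ref{lem:full},
the coefficient of $x^N$ in $G(H(x))$ is therefore the sum of $(-1)^{\#C}$
over all monomials of arity $N$ and all their bases $C$.

The trivial tree contributes $x$. Fix any other monomial. Let $X$ be the set
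of parents of its reducible edges. Let $Y$ be the set of vertices which are
joined to the root by a path of reducible edges, including the root itself.
Every base satisfies $X\subseteq C\subseteq Y$. So there is no base unless
$X\subseteq Y$. Assume that $X\subseteq Y$. The parent of each non-root vertex
in $Y$ lies in $X$, and hence every set between $X$ and $Y$ is a base. A
vertex of $Y$ at maximal distance from the root is not in $X$. Thus $X\ne Y$,
and the signs of the bases add up to zero. We conclude that $G(H(x))=x$.
\end{proof}

\section{The estimate in degree three}
\label{sec:kernel}

Let $N=N_3=3n-2$. For $k\in\{0,1,2\}$ let $m_k$ be the number of monomials of
degree three with exactly $k$ reducible edges. By Lemma~\ref{lem:full},
\begin{equation}\label{eq:m2}
 m_2=F_3\,\mu(N).
\end{equation}

A \emph{frame} is a tree with two vertices, a large one with $2n-1$ inputs and
a small one with $n$ inputs. Either of them may be the root. For a frame
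$\Phi$ and $i\in[n]$ let $\Phi_i$ be the $n$-ary tree obtained by substituting
$T_i$ for the large vertex. A marking of $\Phi$ is a pair $(L,c)$ with
$L\in M(2n-1)$ and $c\in M(n)$.

Let $E$ be the vector space with basis the symbols $(\Phi,L,c,i)$, where
$(L,c)$ is a marking of the frame $\Phi$ and $2\le i\le n$. Define a linear
map
\[
 \pi:E\to\cF(N)
\]
by substituting $\rho_{i,L}$ for the large vertex of $\Phi$ and $\omega_c$ for
the small one. The images of the symbols are the elements
$\rho_{i,L}\circ_k\omega_c$ and $\omega_c\circ_k\rho_{i,L}$. Hence
$\pi(E)=\cI(N)$.

\begin{lemma}\label{lem:count}
We have $\dim\cD(N)=m_0-m_2+\dim\ker\pi$.
\end{lemma}

\begin{proof}
Consider a monomial of degree three together with one of its reducible edges.
Contract this edge as in Lemma~\ref{lem:target}(2) and record its position.
The result is a symbol $(\Phi,L,c,i)$. By Lemma~\ref{lem:full} for the tree
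$T_i$, each symbol arises exactly once in this way. Hence $\dim E=m_1+2m_2$,
and
\[
 \dim\cD(N)=(m_0+m_1+m_2)-(m_1+2m_2-\dim\ker\pi).\qedhere
\]
\end{proof}

\begin{prop}\label{pro:kernel}
We have $\dim\ker\pi\ge m_2$. Consequently, $\dim\cD(N)\ge m_0$.
\end{prop}

\begin{proof}
Let $\pi^0:E^0\to\cF^0(N)$ be the map $\pi$ for $d=0$. The space $\cF^0(N)$
has the unmarked $n$-ary trees of degree three as a basis, the space $E^0$ has
a basis of symbols $(\Phi,i)$, and $\pi^0(\Phi,i)=\Phi_i-\Phi_1$. The sum of
the coefficients vanishes on the image of $\pi^0$, so the cokernel is
non-zero. For $d=0$ there is exactly one reduced monomial of degree three, the
one with both edges in position $1$. There are $F_3$ fully reducible ones.
Lemma~\ref{lem:count} for $d=0$ therefore gives
\begin{equation}\label{eq:ker0}
 \dim\ker\pi^0\ge F_3.
\end{equation}

Now let $d$ be arbitrary. For $K\in M(N)$ define a linear map
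$\sigma_K:E^0\to E$ by
\[
 \sigma_K(\Phi,i)=\sum_{(L,c)}(\Phi,L,c,i),
\]
where the sum runs over the markings of $\Phi$ with target $K$. These sums are
non-empty by Lemma~\ref{lem:target}(1), and different triples $(K,\Phi,i)$
involve disjoint sets of symbols. Hence the map
\begin{equation}\label{eq:sigma}
 \bigoplus_{K\in M(N)}E^0\to E,\qquad (e_K)_K\mapsto\sum_K\sigma_K(e_K),
\end{equation}
is injective.

A marking of $\Phi_i$ is the same as a marking $(L,c)$ of $\Phi$ together with
a marking of $T_i$ with target $L$. By Lemma~\ref{lem:target}(2), the markings
of $\Phi_i$ and of $\Phi$ have the same target. This holds for all $i\in[n]$,
and therefore
\[
 \pi\sigma_K(\Phi,i)=s(\Phi_i,K)-s(\Phi_1,K).
\]
So $\pi\sigma_K$ is the composition of $\pi^0$ with the linear map
$T\mapsto s(T,K)$. In particular $\sigma_K(\ker\pi^0)\subseteq\ker\pi$. Since
\eqref{eq:sigma} is injective, \eqref{eq:ker0} and \eqref{eq:m2} yield
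\[
 \dim\ker\pi\ge\mu(N)\,F_3=m_2.
\]
The second claim follows from Lemma~\ref{lem:count}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:proof}

A \emph{monomial order} is a total order on the monomials of each arity such
that all partial compositions are strictly increasing in both arguments. We
use the diamond lemma for nonsymmetric operads \cite{DV}, \cite[Ch.\,3]{BD},
together with the criterion for Koszulness of Hoffbeck and of Dotsenko and
Khoroshkin \cite{Hoffbeck,DK}, \cite[Ch.\,8]{LV}. For quadratic relations all
$S$-polynomials have degree three, and these results take the following form.

\begin{theorem}\label{thm:diamond}
Let $\cF$ be equipped with a monomial order, and let $R$ be a set of
homogeneous elements of degree two with pairwise distinct leading monomials.
Call a monomial normal if it does not contain any of these leading monomials
as a subtree. Assume that the normal monomials of degree three are linearly
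independent in $\cF/(R)$. Then $R$ is a Gr\"obner basis, the normal monomials
form a basis of $\cF/(R)$, and $\cF/(R)$ is Koszul.
\end{theorem}

\subsection{The monomial order}

The \emph{depth sequence} of a tree lists, for each leaf from left to right,
the number of vertices on the path from the root to this leaf. An $n$-ary tree
is determined by its depth sequence. Indeed, in a non-trivial tree the first
leaf of maximal depth and the following $n-1$ leaves are the inputs of one
vertex. One can remove this vertex and use induction.

Choose on each $M_j(n)$ a total order with greatest element $\{1\}$, and order
$M(n)$ lexicographically. Let $U\ne U'$ be monomials of the same arity. If
their underlying trees differ, let $U>U'$ if the depth sequence of $U$ is
lexicographically smaller than that of $U'$. If the trees coincide, list the
marks of the vertices in preorder, and let $U>U'$ if the list of $U$ is
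lexicographically greater.

\begin{lemma}\label{lem:order}
This is a monomial order. The leading monomials of the elements $\rho_{i,L}$
are pairwise distinct, and they are precisely the monomials of degree two with
a reducible edge.
\end{lemma}

\begin{proof}
Let $U$ and $V$ have depth sequences $(\delta_1,\dots,\delta_p)$ and
$(\eta_1,\dots,\eta_q)$. The depth sequence of $U\circ_kV$ is
\[
 (\delta_1,\dots,\delta_{k-1},\ \delta_k+\eta_1,\dots,\delta_k+\eta_q,\
 \delta_{k+1},\dots,\delta_p).
\]
For the lexicographic order this is strictly increasing in each of the two
sequences. If the underlying trees are fixed, then the list of marks of
$U\circ_kV$ is obtained by inserting the list of $V$ at a fixed place into the
list of $U$. This is also strictly increasing in both arguments. The first
claim follows.

Let $i\ge2$. The first leaf has depth $1$ in $T_i$ and depth $2$ in $T_1$.
Hence the leading monomial of $\rho_{i,L}$ occurs in $s(T_i,L)$. By
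Lemma~\ref{lem:target}(1), the summands of $s(T_i,L)$ differ only in the marks
$a_j(v)$ with $L_j(v)=\emptyset$, and these marks are arbitrary. In the
greatest summand all of them are $\{1\}$. By Lemma~\ref{lem:full}, this is the
unique marking of $T_i$ with target $L$ whose edge is reducible. This proves
the second claim.
\end{proof}

\subsection{The basis}

We apply Theorem~\ref{thm:diamond} to the set of all $\rho_{i,L}$. By
Lemma~\ref{lem:order}, the normal monomials are the reduced ones. Any other
monomial is congruent modulo $\cI$ to a linear combination of smaller
monomials of the same arity. Hence the reduced monomials span $\cD$.

There are $m_0$ reduced monomials of degree three, and $\dim\cD(N_3)\ge m_0$
by Proposition~\ref{pro:kernel}. So these monomials are linearly independent
in $\cD$. Theorem~\ref{thm:diamond} now gives parts (1) and (2) of
Theorem~\ref{thm:main}. Part (3) was deduced from (1) in
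Section~\ref{sec:main}. \qed

\section{Closed formulas for operators of weight zero}
\label{sec:formulas}

In this section all $\epsilon_j$ are zero, so that $\mu(N)=N^d$. Put
\[
 y(t)=\frac t{1-t^{n-1}},\qquad
 \theta=\frac{t\,(1-t^{n-1})}{1+(n-2)t^{n-1}}\,\frac{\mathrm d}{\mathrm dt},
 \qquad g_d(t)=\theta^d(t).
\]
Then $g_d$ is a rational function with $g_d(0)=0$ and $g_d'(0)=1$.

\begin{prop}\label{pro:lagrange}
The Hilbert series of $\cD_{n,d}$ satisfies $H(g_d(t))=y(t)$. In particular it
is algebraic. For all $N\ge1$,
\[
 \dim\cD_{n,d}(N)=\frac1N\,[t^{N-1}]\,
 \frac{1+(n-2)t^{n-1}}{(1-t^{n-1})^2}\left(\frac t{g_d(t)}\right)^{N}.
\]
\end{prop}

\begin{proof}
Write $G_d$ for the series $G$ of Theorem~\ref{thm:main}(3). For $d=0$ there
is one reduced monomial in each degree. So the Hilbert series of $\cD_{n,0}$
is $y$, and $G_0(y(t))=t$. Since $\mu(N)=N^d$, the series $G_d$ is obtained by
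applying the Euler operator $y\,\mathrm d/\mathrm dy$ to $G_0$ exactly $d$
times. We have
\[
 y'(t)=\frac{1+(n-2)t^{n-1}}{(1-t^{n-1})^2},
\]
and hence the substitution $y=y(t)$ turns the Euler operator into $\theta$.
Thus $G_d(y(t))=g_d(t)$, and $H(g_d(t))=y(t)$ by Theorem~\ref{thm:main}(3).
The formula for the coefficients follows by Lagrange inversion
\cite[App.\,A.6]{FS}.
\end{proof}

\begin{corollary}\label{cor:dend}
Let $w\ge0$ and $N=(n-1)w+1$. Then
\[
 \dim\cD_{n,1}(N)=\frac1N\sum_{k=0}^w(n-2)^k\binom{N+1}k\binom{N+1+w-k}{w-k}.
\]
For $n=3$ this is the dimension of $\TAD(2w+1)$.
\end{corollary}

\begin{proof}
Let $z=t^{n-1}$. Then $t/g_1(t)=(1+(n-2)z)/(1-z)$. By
Proposition~\ref{pro:lagrange}, the dimension is
$\frac1N[z^w](1+(n-2)z)^{N+1}(1-z)^{-N-2}$. Expanding both factors gives the
formula. The last claim follows from Remark~\ref{rem:AB}.
\end{proof}

\begin{corollary}\label{cor:TAQ}
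The operad $\TAQ$ of ternary quadri-algebras is Koszul, and its dimensions are
given by \eqref{eq:TAQ}.
\end{corollary}

\begin{proof}
We have $\TAQ=\cD_{3,2}$ by Remark~\ref{rem:AB}, and this operad is Koszul by
Theorem~\ref{thm:main}(2). For $n=3$ and $z=t^2$ one finds
\[
 g_1(t)=\frac{t(1-z)}{1+z},\qquad
 g_2(t)=g_1(t)\,g_1'(t)=\frac{t(1-z)(1-4z-z^2)}{(1+z)^3}.
\]
Now \eqref{eq:TAQ} is Proposition~\ref{pro:lagrange} for $N=2w+1$.
\end{proof}

\appendix

\section{Dimensions in low degrees}

Table~\ref{tab:dims} lists the numbers $\dim\cD(N_w)$ for $w\le4$, as given by
Theorem~\ref{thm:main}(3). The first two rows are the known dimensions for
dendriform algebras and quadri-algebras. The entries for $\TAQ$ with $w\le3$
agree with the numbers obtained in \cite{AB}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|r|r|r|r|l|}
\hline
$n$ & $d_0$ & $d_1$ & $w=1$ & $w=2$ & $w=3$ & $w=4$ & Operad\\ \hline
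2 & 1 & 0 & 2 & 5 & 14 & 42 & dendriform\\ \hline
2 & 2 & 0 & 4 & 23 & 156 & 1162 & quadri\\ \hline
3 & 1 & 0 & 3 & 17 & 119 & 929 & $\TAD$\\ \hline
3 & 2 & 0 & 9 & 193 & 5393 & 171521 & $\TAQ$\\ \hline
3 & 3 & 0 & 27 & 1937 & 183911 & 19970849 & ternary octo\\ \hline
3 & 0 & 1 & 7 & 85 & 1279 & 21481 & ternary tridendriform\\ \hline
4 & 1 & 0 & 4 & 43 & 604 & 9652 & quaternary dendriform\\ \hline
\end{tabular}
\end{center}
\caption{Dimensions of some split operads}
\label{tab:dims}
\end{table}

\end{document}
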